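\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\convw}{\rightsquigarrow}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sharp conditions for tests of relevant changes]{Sharp conditions for
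distribution free tests of relevant changes in the trend of a non-stationary
time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the model $X_{i,n}=\mu(i/n)+\eps_{i,n}$ we study inference on the squared
$L^2$-distance between the trend $\mu$ and a benchmark $g(\mu)$. Heinrichs and
Dette derived a pivotal test from a Brownian limit theorem, which requires a
twice differentiable trend and locally stationary errors with eight moments and
geometrically decaying dependence. We determine exactly when such a theorem is
possible. If $\mu$ has smoothness $s$ and the dependence measure decays like
$l^{-\beta}$, $\beta>1$, the condition is $1/(2s)+1/\beta<2$ for the distance
on the design grid, and $s>1/2$ for the integral. Uniformly integrable squared
errors suffice, and no stationarity of any kind is needed. If
$1/(4s)+1/\beta<1$, the new statistic is pivotal uniformly in the distance,
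including the degenerate value zero. We also find the minimax separation rate
for all $s>0$ and $\beta>1$, uniformly from threshold zero to thresholds of
constant order.
\end{abstract}

\maketitle

\section{Introduction}

In many applications of change point analysis the mean of a time series is not
expected to be exactly constant, and the question is whether it moves far enough
from a reference value to matter. Consider the location model
\begin{equation}\label{model}
X_{i,n}=\mu(i/n)+\eps_{i,n},\qquad i=1,\dots,n,
\end{equation}
with dependent, non-stationary errors. Given a benchmark $g(\mu)$, a measure
$\tau$ and a threshold $\Delta$, this question leads to the hypotheses
\begin{equation}\label{hyp}
H_0:\ d_0=\Big(\int_0^1\big(\mu(x)-g(\mu)\big)^2\tau(dx)\Big)^{1/2}\le\Delta
\qquad\text{vs.}\qquad H_1:\ d_0>\Delta .
\end{equation}
\citet{HD}, cited below as HD with the numbering of the arXiv version of May
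2020, constructed a sequential estimator $\hat d_{2,n}(\lambda)$ of $d_0$. Their
main result (Theorem 3.4) states that
$\lambda\sqrt n(\hat d^2_{2,n}(\lambda)-d_0^2)$ converges on $[\zeta,1]$,
$\zeta>0$, to a multiple of a Brownian motion, so that self-normalization gives
a pivotal test. The trend must have a Lipschitz continuous second derivative.
The errors must be locally stationary, with eight moments and geometrically
decaying dependence. The limit vanishes if $d_0=0$, and the test is justified
for fixed $\Delta>0$.

In this paper we identify the conditions that are really needed. Let $s$ be the
H\"older exponent of $\mu$, let the physical dependence measure be of order
$l^{-\beta}$ with $\beta>1$, and let $D$ be the version of $d_0^2$ on the design
grid. For a new sequential estimator we prove the Brownian limit on $[0,1]$ at
rate $\sqrt n$ whenever
\begin{equation}\label{sharp}
\frac1{2s}+\frac1\beta<2,
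\end{equation}
and we show that no estimator has such a limit throughout the model if
\eqref{sharp} fails. For $d_0^2$ itself the necessary and sufficient condition
is $s>1/2$. Trends with jumps are covered as well. Local stationarity is not
assumed, and the only moment condition is uniform integrability of the squared
errors. If $1/(4s)+1/\beta<1$, the limit is Brownian at the correct scale for
\emph{every} sequence of distances, including $D=0$. One test is then valid for
classical and relevant hypotheses alike. Finally, we prove that the minimax rate
of separation of $D$ from $\Delta^2$ is
\begin{equation}\label{rate}
r_n(\Delta)=\Delta n^{-1/2}+n^{-4s/(4s+1)}+n^{-2s\beta/(2s+\beta)}.
\end{equation}
The last term is the price of not knowing the dependence structure.

Section \ref{sec2} contains the assumptions, and Section \ref{sec3} the
statistic and its limit theory. Optimality is treated in Section \ref{sec4}. All
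proofs are collected in Appendix \ref{secA}. The paper is theoretical and
contains no simulations.

\subsection{Related literature}
Self-normalization \citep{Shao} was applied to relevant hypotheses by
\citet{DKV}, and HD made it work under local stationarity by permuting the
sample. \citet{H25} uses their permutation to obtain a Brownian sheet limit for
partial sums. That result needs four moments and Lipschitz local stationarity,
and covers $\beta>4$. It is applied to classical hypotheses for piecewise
Lipschitz trends, and the test for a constant mean is justified for a constant
long-run variance. \citet{HM} allow very general non-stationarity in a
conservative test for the number of jumps of a step function. Neither paper
estimates the distance in \eqref{hyp}. For recent work on the supremum distance
see \citet{Bastian} and \citet{H26}. \citet{Mies} estimates integrated nonlinear
functionals of the local moments of a non-stationary series by linearizing
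around one lagged pilot estimator. This is the closest predecessor of our
estimator for time series. We use two predictors from separate blocks, which
keeps their variance out of the bias.

This device is the double cross-fitting of \citet{NR}, for which \citet{MBKW}
obtain normal limits at rates slower than $\sqrt n$ with independent data.
Differences at large lags were used by \citet{HVK} to separate a trend from
correlated noise. For independent data the exponent $1/4$ goes back to
\citet{BR}, and the first two terms of \eqref{rate} are familiar from
nonparametric and tolerant testing; see \citet{IS}, \citet{CD}, \citet{KMWB} and
the references there. It is well known that trend and autocorrelation can be
mistaken for each other \citep{OWY}, and \citet{WBCL} prove lower bounds by
hiding a rough mean in the variance of independent errors. Our lower bound hides
it in the autocovariances. To our knowledge, the boundary \eqref{sharp} and the
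third term of \eqref{rate} are new.

\section{The testing problem and mathematical preliminaries}\label{sec2}

Products of vectors in $\R^n$ are taken coordinatewise, and scalars are
identified with constant vectors. We write $\la x,y\ra=n^{-1}\sum_ix_iy_i$,
$\|x\|^2=\la x,x\ra$, $\|x\|_1=n^{-1}\sum_i|x_i|$, and $|x|$ for the Euclidean
norm. For a random variable, $\|\xi\|_{2,\Omega}=(\ex\xi^2)^{1/2}$. The constant
$C$ depends only on the fixed quantities in the assumptions. The index $n$ is
usually suppressed. Both the trend and the law of the errors may depend on $n$,
so all limit theorems are uniform over the classes considered.

\subsection{Relevant deviations of a rough mean function}
The measure and the benchmark are known and do not depend on $n$.

\begin{assumption}\label{a:g}
The measure $\tau$ has a bounded density $f_\tau$, and
$g(\mu)=g_0+\int_0^1\omega(x)\mu(x)dx$ for a constant $g_0$ and a bounded
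measurable function $\omega$. If $\int\omega=1$, then $g_0=0$.
\end{assumption}

This includes known target values, averages over a reference period and linear
functionals with a continuous kernel. These are the benchmarks for which HD
verify the high-level condition of their theorem (Remark 3.3 there). We do not
treat nonlinear benchmarks or point evaluations. The next condition is used only
for small distances and for lower bounds.

\begin{assumption}\label{a:bv}
The functions $f_\tau$ and $\omega$ have bounded variation. There is a non-empty
finite union $S$ of intervals of positive length such that $f_\tau$ is bounded
away from zero on $S$ and vanishes outside $S$.
\end{assumption}

For $s>0$, the H\"older ball $\Hc(s,R)$ consists of the functions whose
derivatives of order $0,\dots,\lceil s\rceil-1$ are bounded by $R$, the last one
being H\"older continuous with exponent $s-\lceil s\rceil+1$ and constant $R$.
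For $s\le1$ we also use the larger Nikolskii-type class $\Nc(s,R)$, defined by
$\sup|\mu|\le R$ and
\[
\frac1n\sum_{i=1}^{n-h}\Big(\mu\big(\tfrac{i+h}n\big)-\mu\big(\tfrac in\big)\Big)^2
\le R^2(h/n)^{2s},\qquad 1\le h<n .
\]
Every function of bounded variation belongs to $\Nc(1/2,R)$ for some $R$.

Let $\mu_i=\mu(i/n)$, and let $w_i$ and $\omega_i$ be the averages of $f_\tau$
and $\omega$ over $((i-1)/n,i/n]$. In terms of these vectors define
\[
d=\mu-g_0-\la\omega,\mu\ra,\qquad D=\la w,d^2\ra,\qquad
\bar d=\la w,d\ra,\qquad \psi=wd-\bar d\,\omega .
\]
Thus $D$ is the value of $d_0^2$ at the step function
$\mu^\circ(x)=\mu(\lceil nx\rceil/n)$. Since
$|\sqrt D-d_0|\le C\|\mu^\circ-\mu\|_{L^2}$ and
$|D-d_0^2|\le C\|\mu^\circ-\mu\|_{L^1}$, we have
\begin{equation}\label{disc}
|\sqrt D-d_0|\le Cn^{-(s\wedge1)}\quad\text{on }\Hc(s,R),
\end{equation}
and $D-d_0^2=O(1/n)$ for trends of uniformly bounded variation.

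\subsection{Non-stationary error processes}
Let $(\eta_i)_{i\in\mathbb Z}$ be i.i.d., and let
$\eps_{i,n}=G_{i,n}(\dots,\eta_{i-1},\eta_i)$ be centred and square integrable.
The filters $G_{i,n}$ need not be related to each other. Following \citet{Wu},
put
\[
\delta_n(l)=\max_{i\le n}\|\eps_{i,n}-\eps_{i,n}^{*l}\|_{2,\Omega},
\]
where $\eps^{*l}_{i,n}$ arises from $\eps_{i,n}$ by replacing $\eta_{i-l}$ with
an independent copy.

\begin{assumption}\label{a:err}\leavevmode
\begin{enumerate}
\item For some $\beta>1$, $\delta_n(l)\le\delta(l):=R(1+l)^{-\beta}$ for all
$l\ge0$ and all $n$.
\item The family $\{\eps_{i,n}^2\}$ is uniformly integrable.
\item There are $\kappa,N_0>0$ such that
$\var(\sum_{i\in J}\eps_{i,n})\ge\kappa|J|$ for all integer intervals
$J\subset\{1,\dots,n\}$ with $|J|\ge N_0$.
\end{enumerate}
\end{assumption}

\subsection{Testing for relevant deviations -- the problem of separating trend
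and dependence}
A square $X_i^2$ contains the unknown variance of $\eps_i$, so $D$ has to be
estimated from products of observations at some lag $m$. The remaining
correlation causes a bias of order $m^{-\beta}$, and the variation of the trend
causes a bias of order $(m/n)^{2s}$. Condition \eqref{sharp} says that both can
be made $o(n^{-1/2})$. The random error has a linear part of order $\sqrt{D/n}$
and a quadratic part of order $(nm)^{-1/2}$. Which of them dominates depends on
the unknown $D$, so a normalizer must reproduce both.

\section{A pivotal test statistic}\label{sec3}

\subsection{Self-normalization with cross-fitted blocks}
Fix an integer $p\ge s$, let $p\le m\le n/15$ and put $k=\lfloor n/m\rfloor$.
Split $\{1,\dots,n\}$ into consecutive blocks $I_1,\dots,I_k$ of length $m$,
adding the remainder to the last one, and write
$\la x,y\ra_j=n^{-1}\sum_{i\in I_j}x_iy_i$. Block $j$ gets two partners,
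\[
(j',j'')=(j-2,\,j-5)\ \text{ if } j\ge6,\qquad
(j',j'')=(j+4,\,j+10)\ \text{ if } j\le5 .
\]
The differences within a triple $\{j,j',j''\}$ are $2,3,5$ or $4,6,10$. Hence
\begin{equation}\label{triples}
\text{no triple contains adjacent blocks, and two triples share at most one block.}
\end{equation}
For $x\in\R^n$ and $i\in I_j$, let $(Ax)_i$ be the value at $i$ of the least
squares polynomial of degree less than $p$ fitted to $x$ on $I_{j'}$. Define $B$
in the same way from $I_{j''}$. For $p=1$ these are block means. With
$Z=X-g_0-\la\omega,X\ra$, our estimator is
\[
\hat D=\la w,Y\ra,\qquad Y=Z^2-(Z-AZ)(Z-BZ).
\]
Let $\tilde A,\tilde B$ be the same operators for a larger block length $M$. We
estimate the contribution of block $j$ to $\hat D-D$, and the total variance, by
\[
\hat T_j=\big\la w,\,Y-(\tilde AZ)(\tilde BZ)\big\ra_j
-2\la w,Z\ra\,\la\omega,Z-\tilde AZ\ra_j,\qquad
\hat v^2=\sum_{j=1}^k\hat T_j^2 .
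\]
HD permute the observations deterministically. We let the blocks enter in random
order, which is what makes local stationarity unnecessary. For $U_1,\dots,U_k$
i.i.d.\ uniform on $[0,1]$ and independent of the data, set
\[
\hat D(\lambda)=\hat D+\frac1\lambda\sum_{j=1}^k
\big(\id(U_j\le\lambda)-\lambda\big)\hat T_j,\qquad
G_n(\lambda)=\lambda\big(\hat D(\lambda)-D\big),
\]
with $G_n(0)=0$. The recommended test \eqref{test2} below does not depend on the
$U_j$.

\begin{assumption}\label{a:seq}
The block lengths satisfy $m\to\infty$, $M/m\to\infty$, $m(M/n)^{2s}\to0$ and
\[
m^{-\beta}+(M/n)^{2s}=o(a_n),
\]
where the scale $a_n$ is specified in Theorem \ref{main}.
\end{assumption}

\begin{remark}\label{r:seq}
(1) For $a_n=n^{-1/2}$ the assumption can be met if and only if \eqref{sharp}
holds. Take $m\asymp n^{\alpha_1}$ and $M\asymp n^{\alpha_2}$ with
$\frac1{2\beta}<\alpha_1<\alpha_2<\frac12\wedge(1-\frac1{4s})$. The single
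choice $m\asymp\sqrt n/\log^2n$, $M\asymp\sqrt n/\log n$ works for all
$s\ge1/2$ and $\beta>1$.

(2) The assumption holds for every $a_n\ge(nm)^{-1/2}$ if
\begin{equation}\label{range}
n^{1/(2\beta-1)}=o(m),\qquad m=o(M),\qquad M\le n^{(4s-1)/(4s+1)},
\end{equation}
because then $(M/n)^{2s}\le(nM)^{-1/2}$. Such block lengths exist if and only if
$1/(4s)+1/\beta<1$.
\end{remark}

\begin{theorem}\label{main}
Suppose that Assumptions \ref{a:g} and \ref{a:err}(1),(2) hold, and let $W$ be a
standard Brownian motion.
\begin{enumerate}
\item[(a)] Let $\mu\in\Nc(s,R)$ with $s\le1$, and let Assumption \ref{a:seq}
hold with $a_n=n^{-1/2}$. Then $\varsigma_n^2=4n\var\la\psi,\eps\ra$ is bounded.
Along every subsequence on which $\varsigma_n\to\varsigma$,
\[
\sqrt n\,G_n\convw\varsigma W\ \text{ in }\ell^\infty([0,1])
\qquad\text{and}\qquad \sqrt n\,\hat v\xrightarrow{\pr}\varsigma .
\]
\item[(b)] Let $\mu\in\Hc(s,R)$ with $s>0$, and let Assumptions \ref{a:bv},
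\ref{a:err}(3) and \ref{a:seq} hold with $a_n=(D/n+1/(nm))^{1/2}$. Then there
are constants $v_n\asymp a_n$ such that
\[
G_n/v_n\convw W\ \text{ in }\ell^\infty([0,1])
\qquad\text{and}\qquad \hat v/v_n\xrightarrow{\pr}1 .
\]
Under \eqref{range} this holds without any restriction on $D\ge0$.
\end{enumerate}
\end{theorem}

By \eqref{disc}, $D$ may be replaced by $d_0^2$ in both parts if
$\mu\in\Hc(s,R)$ with $s>1/2$. In part (a) this is also true for trends of
bounded variation.

\begin{remark}\label{r:HD}
(1) The assumptions of HD on the errors imply Assumption \ref{a:err} for every
$\beta$, with $R$ depending on $\beta$. For such errors, with local long-run
variance $\sigma^2(\cdot)$, and a fixed Riemann integrable trend,
\[
\varsigma_n^2\to4\int_0^1d_\omega^2(x)\sigma^2(x)dx,\qquad
d_\omega=f_\tau\,(\mu-g(\mu))-\omega\int(\mu-g(\mu))\,d\tau .
\]
So part (a) gives the limit of HD, and the weaker assumptions cost no
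efficiency. (HD print a plus sign in $d_\omega$. It should be a minus, since the
estimated benchmark is subtracted. This does not affect their self-normalized
test.)

(2) For $\mu\in\Hc(s,R)$ with $s>1/2$, part (a) holds for an arbitrary summable
bound $\delta(l)$ if $m\asymp\sqrt n$ and $M\asymp\sqrt n\log n$.
\end{remark}

Let $\nu$ be a probability measure on $(0,1)$. Denote by $q_{1-\alpha}$ the
$(1-\alpha)$-quantile of $W(1)/\int|W(\lambda)-\lambda W(1)|\,\nu(d\lambda)$,
and by $z_{1-\alpha}$ the standard normal quantile. The decision rule of HD,
applied to the new estimator, rejects the hypothesis $D\le\Delta^2$ if
\begin{equation}\label{test1}
\hat D>\Delta^2+q_{1-\alpha}\int\lambda|\hat D(\lambda)-\hat D|\,\nu(d\lambda).
\end{equation}
Given the data, $6\int_0^1\lambda^2(\hat D(\lambda)-\hat D)^2d\lambda$ has mean
$\hat v^2$. Averaging over the order of the blocks thus leads to the
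non-randomized rule
\begin{equation}\label{test2}
\hat D>\Delta^2+z_{1-\alpha}\hat v .
\end{equation}

\begin{corollary}\label{cor}
Suppose either that the conditions of Theorem \ref{main}(a) and Assumption
\ref{a:err}(3) hold and $\Delta>0$ is fixed, or that the conditions of Theorem
\ref{main}(b) hold and $\Delta=\Delta_n\ge0$ is arbitrary. Put
$\pi_n=\Delta n^{-1/2}+(nm)^{-1/2}$. For both tests \eqref{test1} and
\eqref{test2}, $\limsup_n\pr(\text{rejection})\le\alpha$ whenever
$D\le\Delta^2$, and
\[
\pr(\text{rejection})\longrightarrow
\begin{cases}
0,&\text{if }(D-\Delta^2)/\pi_n\to-\infty,\\
\alpha,&\text{if }D=\Delta^2,\\
1,&\text{if }(D-\Delta^2)/\pi_n\to\infty .
\end{cases}
\]
\end{corollary}

\begin{remark}
Under the conditions of Theorem \ref{main}(b) with \eqref{range}, the interval
$\hat D\pm z_{1-\alpha/2}\hat v$ has asymptotic coverage $1-\alpha$ uniformly
over $\Hc(s,R)$. In the setting of Corollary \ref{cor}, if
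$(D-\Delta^2)/\hat v\to t>0$ in probability, the power of \eqref{test2} tends to
$\Phi(t-z_{1-\alpha})$. The limit of \eqref{test1} is a randomized level
$\alpha$ test in the same Gaussian shift model. For $\alpha<1/2$ its power is
therefore strictly smaller, by the Neyman--Pearson lemma.
\end{remark}

\section{Finite sample bounds and optimality}\label{sec4}

In this section Assumptions \ref{a:g} and \ref{a:bv} are in force. Put
$c_0=g_0/(1-\int\omega)$, or $c_0=0$ if $\int\omega=1$, so that $g(c_0)=c_0$. We
assume $R>|c_0|$. Let $\mathcal P_n$ be the set of models \eqref{model} with
$\mu\in\Hc(s,R)$ and errors satisfying Assumption \ref{a:err}(1). Let
$\mathcal R_n(\Delta,t)$ be the infimum, over all tests, of the sum of the
maximal error probabilities for testing $D\le\Delta^2$ against
$D\ge\Delta^2+t$ in $\mathcal P_n$. Recall $r_n$ from \eqref{rate}.

\begin{theorem}\label{minimax}
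Let $s>0$ and $\beta>1$. There is $\Delta_0>0$ such that for every
$\epsilon>0$ there are $K_1,K_2,n_0>0$ for which the following holds for all
$n\ge n_0$.
\begin{enumerate}
\item[(a)] With $m=\lceil n^{(4s-1)/(4s+1)}\vee n^{2s/(2s+\beta)}\rceil$ we have
$\ex|\hat D-D|\le Cr_n(\sqrt D)$ on $\mathcal P_n$. Moreover,
$\mathcal R_n(\Delta,K_1r_n(\Delta))\le\epsilon$ for all $\Delta\ge0$.
\item[(b)] $\mathcal R_n(\Delta,K_2r_n(\Delta))\ge1-\epsilon$ for all
$\Delta\in[0,\Delta_0]$. This remains true for uniformly sub-Gaussian errors
satisfying all of Assumption \ref{a:err}.
\item[(c)] Both statements hold for $d_0^2$ in place of $D$ if $r_n(\Delta)$ is
replaced by $r_n(\Delta)+\Delta n^{-s}$.
\end{enumerate}
\end{theorem}

Call an estimator $\tilde D$ \emph{$\sqrt n$-normal} for $D$ if
$\sqrt n(\tilde D-D)$ is tight and has only centred normal limit points,
possibly degenerate, along every sequence of models satisfying
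$\mu\in\Hc(s,R)$ and Assumption \ref{a:err}. A Brownian limit at rate $\sqrt n$
implies this property at $\lambda=1$. The next result therefore shows that the
range of Theorem \ref{main}(a) cannot be enlarged.

\begin{corollary}\label{iff}
Let $s>0$ and $\beta>1$. A $\sqrt n$-normal estimator exists for $D$ if and only
if $1/(2s)+1/\beta<2$. It exists for $d_0^2$ if and only if $s>1/2$.
\end{corollary}

\begin{remark}\label{r:opt}
(1) For fixed $\Delta>0$ the pivotal tests attain the optimal rate in the whole
range \eqref{sharp}. If $1/(4s)+1/\beta<1$, take
$M=\lfloor n^{(4s-1)/(4s+1)}\rfloor$ and let $M/m$ diverge slowly. Then
$\pi_n\le C\sqrt{M/m}\,r_n(\Delta)$ for all $\Delta$, which is optimal up to an
arbitrarily slowly growing factor. In the remaining cases we attain
\eqref{rate} only with the test used for Theorem \ref{minimax}(a), whose
critical value depends on $R$.

(2) The boundary \eqref{sharp} is not caused by non-stationarity. If
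$1/(2s)+1/\beta>2$, no estimator of $D$ is uniformly $\sqrt n$-consistent even
over the models in $\mathcal P_n$ with stationary Gaussian ARMA$(1,1)$ errors,
white noise included.
\end{remark}

\appendix

\section{Proofs of main results}\label{secA}

Section \ref{A1} provides bounds for the block predictors and for linear forms
in the errors, and an expansion of $\hat D$. They are used for the limit theory
in Sections \ref{A2}--\ref{A4} and for the minimax results in Section \ref{A5}.

\subsection{Expansion of the estimator}\label{A1}

\begin{lemma}\label{l:poly}
The entries of $A$ and $B$ are bounded by $C/m$ and vanish at distance more than
$22m$ from the diagonal. In particular, $A$ and $B$ have bounded operator norms.
The vectors $u=\mu-A\mu$ and $u'=\mu-B\mu$ satisfy $\|u\|+\|u'\|\le C(m/n)^s$ on
$\Nc(s,R)$. On $\Hc(s,R)$ this bound holds in the maximum norm.
\end{lemma}

\begin{proof}
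For polynomials $P$ of degree less than $p$ and all $N\ge p$,
\begin{equation}\label{normeq}
\sup_{|x|\le30}\big(P(x)^2+P'(x)^2\big)\le\frac CN\sum_{l=1}^NP(l/N)^2,
\end{equation}
because the Gram matrices of the monomials are positive definite and have a
positive definite limit. Let $\phi_{j,0}=|I_j|^{-1/2},\phi_{j,1},\dots,
\phi_{j,p-1}$ be the polynomials of degree less than $p$ obtained by
orthonormalization in $\ell^2(I_j)$. By \eqref{normeq}, within distance $22m$ of
$I_j$,
\begin{equation}\label{phi}
|\phi_{j,t}(i)|\le Cm^{-1/2},\qquad|\phi_{j,t}(i+1)-\phi_{j,t}(i)|\le Cm^{-3/2}.
\end{equation}
The first claim follows from
\begin{equation}\label{Aform}
(Ax)_i=\sum_{t<p}\phi_{j',t}(i)\sum_{l\in I_{j'}}\phi_{j',t}(l)x_l,\qquad i\in I_j,
\end{equation}
and the same formula for $B$. Since $A$ reproduces constants,
$u_i^2\le Cm^{-1}\sum_{|l-i|\le22m}(\mu_i-\mu_l)^2$, which gives the bound on
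$\Nc(s,R)$. On $\Hc(s,R)$ subtract the Taylor polynomial at $i/n$, which $A$
also reproduces. The same arguments apply to $u'$.
\end{proof}

Put $\eps_i^{[h]}=\ex[\eps_i\mid\eta_{i-h},\dots,\eta_i]$, with
$\eps_i^{[-1]}=0$ and $\eps_i^{[\infty]}=\eps_i$. We use two approximations,
\[
\bar\eps_i=\eps_i^{[m]}\qquad\text{and}\qquad
e_i=\eps_i^{[\,i-\min I_j]}\quad(i\in I_j).
\]
The restrictions of $e$ to different blocks are independent. So are the
restrictions of $(\bar\eps,e)$ to non-adjacent blocks. For $c\in\R^n$, extended
by zero, let $|\nabla c|^2=\sum_{i\in\mathbb Z}(c_{i+1}-c_i)^2$. We call a
sequence of vectors \emph{slow} if $|c|=O(1)$ and $|\nabla c|\to0$.

\begin{lemma}\label{l:lin}
Let Assumption \ref{a:err}(1) hold and let $h_i\in\{0,1,\dots,\infty\}$.
\begin{enumerate}
\item[(i)] We have $\|\sum_ic_i\eps_i^{[h_i]}\|_{2,\Omega}\le C|c|$ and
\[
\Big\|\sum_ic_i\big(\eps_i-\eps_i^{[h_i]}\big)\Big\|_{2,\Omega}
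\le\sum_{l\ge1}\delta(l)\Big(\sum_{i:\,h_i<l}c_i^2\Big)^{1/2}.
\]
\item[(ii)] Under Assumption \ref{a:err}(2), the variables
$(\sum_ic_i\eps_i^{[h_i]})^2$ with $|c|\le1$ form a uniformly integrable family.
\item[(iii)] If $c$ is slow and $m\to\infty$, then
\[
\ex\Big(\sum_ic_i(\eps_i-e_i)\Big)^2
+\sum_j\ex\Big(\sum_{i\in I_j}c_i(\eps_i-e_i)\Big)^2\to0 .
\]
\item[(iv)] If $c$ is slow, then
$\var(\sum_ic_i\eps_i)=\sum_ic_i^2\sigma_i^2+o(1)$, where
$\sigma_i^2=\sum_{l=1}^n\cov(\eps_i,\eps_l)$. Under Assumption \ref{a:err}(3)
this is at least $\frac\kappa2|c|^2-o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal G_t=\sigma(\eta_t,\eta_{t+1},\dots)$ and
\[
\xi_{i,l}=\eps_i^{[l]}-\eps_i^{[l-1]}
=\ex[\eps_i|\mathcal G_{i-l}]-\ex[\eps_i|\mathcal G_{i-l+1}]
=\ex[\eps_i-\eps_i^{*l}|\mathcal G_{i-l}].
\]
Then $\eps_i^{[h]}=\sum_{l\le h}\xi_{i,l}$ and
$\|\xi_{i,l}\|_{2,\Omega}\le\delta(l)$. For fixed $l$ the $\xi_{i,l}$ are
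martingale differences in reversed time. Orthogonality in $i$ and the triangle
inequality in $l$ give (i).

(ii) The terms with $l>L$ have $L^2$-norm at most $\sum_{l>L}\delta(l)$, so it
suffices to consider one $l$. Truncate $\xi_{i,l}$ at level $K$ and recentre
given $\mathcal G_{i-l+1}$. The sum of the bounded parts has $L^4$-norm at most
$CK$ by Burkholder's inequality. The sum of the remainders has uniformly small
$L^2$-norm for large $K$, since the $\xi_{i,l}^2$ are uniformly integrable.

(iii) Let $F_l$ consist of the first $l$ points of every block. By (i) and
Minkowski's inequality, both terms are at most
$(\sum_l\delta(l)|c\id_{F_l}|)^2$. If $m\ge Nl$, the shifts $F_l+tl$,
$0\le t<N$, are disjoint, and one of them carries at most $|c|^2/N$ of the sum
of squares. Hence $|c\id_{F_l}|\le|c|/\sqrt N+Nl|\nabla c|$. So
$|c\id_{F_l}|\to0$ for every $l$, and dominated convergence applies.

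(iv) The variables $\xi_{i,l}$ and $\xi_{i+h,t}$ are orthogonal unless $t=l+h$.
Thus $|\cov(\eps_i,\eps_{i+h})|\le\Gamma(h):=\sum_l\delta(l)\delta(l+|h|)$, and
$\Gamma$ is summable. The error in the first claim is at most
$|c|\sum_h\Gamma(h)\min(2|c|,|h||\nabla c|)\to0$. For an integer interval $J$,
\begin{equation}\label{blockvar}
\Big|\sum_{i\in J}\sigma_i^2-\var\Big(\sum_{i\in J}\eps_i\Big)\Big|
\le\sum_h\Gamma(h)\min(|h|,|J|)=o(|J|),\qquad|J|\to\infty .
\end{equation}
So there is a fixed $N_1$ with $\sum_{i\in J}(\sigma_i^2-\kappa/2)\ge0$ whenever
$|J|\ge N_1$. Partition $\{1,\dots,n\}$ into intervals of length between $N_1$
and $2N_1$, and replace $c_i^2$ by its minimum on each of them. This gives
\[
\sum_ic_i^2(\sigma_i^2-\kappa/2)\ge-CN_1\sum_i|c_{i+1}^2-c_i^2|
\ge-2CN_1|c||\nabla c|\to0.\qedhere
\]
\end{proof}

As (iii) and (iv) hold for all slow sequences, they hold uniformly over families
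with common bounds on $|c|$ and $|\nabla c|$. Define
\[
q(x)=x\,(Ax)+x\,(Bx)-(Ax)(Bx),\qquad Q_j(x)=\la w,q(x)\ra_j .
\]

\begin{lemma}\label{l:exp}
Let Assumptions \ref{a:g} and \ref{a:err}(1) hold, and let $\mu$ belong to
$\Nc(s,R)$ or $\Hc(s,R)$. The pairs $(Q_j(\bar\eps),Q_j(e))$ are centred and
$16$-dependent, with second moments at most $C/n^2$. Moreover,
\begin{equation}\label{Qapprox}
\sum_j\ex|Q_j(\eps)-Q_j(\bar\eps)|\le Cm^{-\beta},\qquad
\max_jn\|Q_j(\bar\eps)-Q_j(e)\|_{2,\Omega}\to0\quad(m\to\infty),
\end{equation}
and
\begin{equation}\label{expansion}
\ex\Big|\hat D-D-2\la\psi,\eps\ra-\sum_jQ_j(\bar\eps)\Big|
\le C\big(m^{-\beta}+(m/n)^{2s}+n^{-1}\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{phi} and \eqref{Aform}, $nQ_j(x)$ is a sum of at most $2p+p^2$
products $L(x)L'(x)$. Here $L,L'$ are linear forms with coefficients bounded by
$Cm^{-1/2}$, supported on two different blocks of the $j$th triple. By
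\eqref{triples}, the two factors are independent when each is evaluated at
$\bar\eps$ or $e$. They then involve only innovations from the blocks
$j-6,\dots,j+10$, where $I_0=\{1-m,\dots,0\}$. This proves the first claim.
Lemma \ref{l:lin}(i) gives
\[
\|L(\eps-\bar\eps)\|_{2,\Omega}\le Cm^{1-\beta},\qquad
\|L(\eps-e)\|_{2,\Omega}\le C\sum_l\delta(l)\min(1,l/m)^{1/2}\to0 .
\]
By the Cauchy--Schwarz inequality, the sum in \eqref{Qapprox} is at most
$Ckm^{1-\beta}/n\le Cm^{-\beta}$. The second part of \eqref{Qapprox} follows
from
\[
L(\bar\eps)L'(\bar\eps)-L(e)L'(e)=L(\bar\eps-e)L'(\bar\eps)+L(e)L'(\bar\eps-e)
\]
and the independence of the factors. Only second moments have been used.

Let $\gamma=\la\omega,\eps\ra$ and $y=uu'+u(\eps-B\eps)+u'(\eps-A\eps)$. Since
$Z=d+\eps-\gamma$, $Z-AZ=u+\eps-A\eps$ and $Z-BZ=u'+\eps-B\eps$,
\begin{equation}\label{Y}
Y=d^2+2d(\eps-\gamma)+q(\eps)-y-2\gamma\eps+\gamma^2 .
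\end{equation}
We have $\la w,d(\eps-\gamma)\ra=\la\psi,\eps\ra$. By Lemmas \ref{l:poly} and
\ref{l:lin}(i), $\ex|\la w,y\ra|\le C((m/n)^{2s}+(m/n)^sn^{-1/2})$ and
$\ex|\la w,\gamma^2-2\gamma\eps\ra|\le C/n$. Together with \eqref{Qapprox} this
proves \eqref{expansion}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{A2}
Both parts are proved together, and the next three lemmas assume the conditions
of either part. Write $\rho=(M/n)^{2s}$. In both cases
\begin{equation}\label{scales}
\|\psi\|^2+\|wd\|^2+\bar d^{\,2}\le CD\le Cna_n^2,\qquad
\frac1{nm}\le a_n^2,\qquad\frac1n=o(a_n),\qquad\frac\rho n=o(a_n^2).
\end{equation}
Define
\[
T_j=2\la\psi,e\ra_j+Q_j(e),\qquad v_n^2=\sum_j\ex T_j^2 .
\]

\begin{lemma}\label{l:approx}
The vectors $\psi/(na_n)$ are slow, and
\[
\hat D-D=\sum_jT_j+o_\pr(a_n),\qquad\sum_j(\hat T_j-T_j)^2=o_\pr(a_n^2).
\]
\end{lemma}

\begin{proof}
The norm $|\psi|/(na_n)$ is bounded by \eqref{scales}. Further,
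$|\nabla\psi|\le C(|\nabla w|+|\nabla\omega|+|\nabla d|)$ and
$|\nabla d|^2\le C(1+n^{1-2s})$. In case (a), continuity of translations in
$L^2$ gives $|\nabla w|^2+|\nabla\omega|^2=o(n)$, which suffices. In case (b)
these two terms are bounded, so $|\nabla\psi|^2/(na_n)^2\le C(m/n+mn^{-2s})\to0$.

The expansion of $\hat D-D$ now follows from Lemmas \ref{l:exp} and
\ref{l:lin}(iii), since $k/n^2\le a_n^2$. The same lemmas show that
$T_j^0=2\la\psi,\eps\ra_j+Q_j(\eps)$ satisfies
$\sum_j(T_j^0-T_j)^2=o_\pr(a_n^2)$. Here the sum of the squares of
$Q_j(\eps)-Q_j(\bar\eps)$ is bounded by the square of the sum of their absolute
values.

It remains to compare $\hat T_j$ with $T_j^0$. Put $\tilde u=\mu-\tilde A\mu$,
$\tilde u'=\mu-\tilde B\mu$, $z=\tilde A\eps-\tilde u$,
$z'=\tilde B\eps-\tilde u'$ and $\gamma'=\la w,\eps-\gamma\ra$. Then
$\tilde AZ=d+z-\gamma$, $\tilde BZ=d+z'-\gamma$ and $\la w,Z\ra=\bar d+\gamma'$.
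By \eqref{Y}, $\hat T_j-T_j^0=\la1,x_1+x_2+x_3+x_4\ra_j$ with
\begin{align*}
x_1&=2\bar d\omega z-wd(z+z'),& x_2&=-wy,\\
x_3&=-\gamma w(2\eps-z-z')-2\gamma'\omega(\eps-z),& x_4&=-wzz' .
\end{align*}
We show that each of these vectors is $o_\pr(a_n)$ in the seminorm
$\tn x=(\sum_j\la1,x\ra_j^2)^{1/2}$. Note that $\tn x\le\|x\|_1$ and
$\tn x^2\le2(m/n)\|x\|^2$. For deterministic $x$, Lemma \ref{l:lin}(i) gives
\begin{equation}\label{semi}
\ex\tn{x\eps}^2+\ex\tn{x\,(A\eps)}^2+\ex\tn{x\,(B\eps)}^2\le C\|x\|^2/n .
\end{equation}
Also $\ex(\tilde A\eps)_i^2+\ex(\tilde B\eps)_i^2\le C/M$. Hence
$\ex\|z\|^2+\ex\|z'\|^2\le C(\rho+1/M)=o(1/m)$, and in case (b) this bound holds
uniformly for the single coordinates.

In case (a) the vectors $wd$ and $\bar d\omega$ are bounded, and in case (b) we
use \eqref{scales}. Either way, $\ex\tn{x_1}^2\le Ca_n^2m(\rho+1/M)=o(a_n^2)$.

Next, $\tn{wuu'}\le C\rho=o(a_n)$. By \eqref{semi}, the seminorm of the rest of
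$x_2$ has second moment at most $C\rho/n=o(a_n^2)$.

The variables $\gamma,\gamma'$ are $O_\pr(n^{-1/2})$, and so are the seminorms
of the vectors they multiply. Thus $\tn{x_3}=O_\pr(1/n)$.

Finally, expand $zz'$. We have $\tn{w\tilde u\tilde u'}\le C\rho$, and the
seminorms of the two mixed terms have second moments at most
$Cm\rho/(nM)=o(a_n^2)$. In $w(\tilde A\eps)(\tilde B\eps)$ replace $\eps$ by
$\eps^{[M]}$. By Lemma \ref{l:lin}(i) and the Cauchy--Schwarz inequality, the
expected $\|\cdot\|_1$-error is at most $CM^{-\beta}=o(a_n)$. After the
replacement the two factors are independent in every coordinate. So the seminorm
has second moment at most $Cm/(nM^2)=o(1/(nm))$.
\end{proof}

\begin{lemma}\label{l:var}
The $T_j$ are uncorrelated and $v_n=O(a_n)$. In case (a),
$nv_n^2=\varsigma_n^2+o(1)$. We have $v_n\asymp a_n$ in case (b), and also in
case (a) if Assumption \ref{a:err}(3) holds and $\liminf D>0$.
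\end{lemma}

\begin{proof}
The blocks of $e$ are independent and centred. Hence products $L(e)L'(e)$
belonging to different pairs of blocks are orthogonal, and they are orthogonal
to all linear forms in $e$. By \eqref{triples} the $T_j$ are uncorrelated. With
Lemma \ref{l:lin}(iii) we get
\begin{equation}\label{vn}
v_n^2=4\var\la\psi,\eps\ra+\sum_j\ex Q_j(e)^2+o(a_n^2).
\end{equation}
The first term is $O(a_n^2)$ and the sum is $O(1/(nm))$. This proves all claims
except the lower bounds.

By Lemma \ref{l:lin}(iv), the first term in \eqref{vn} is at least
$2\kappa\|\psi\|^2/n-o(a_n^2)$. If $\int\omega\ne1$, then
$\la\psi,1\ra=\bar d(1-\int\omega)$ gives $|\bar d|\le C\|\psi\|$, and therefore
$\|wd\|\le C\|\psi\|$. If $\int\omega=1$, then $\la\omega,d\ra=0$ and
$D=\la\psi,d\ra$. In both cases $D\le C\|\psi\|$, which settles case (a).

In case (b), let $S_n$ and $S_n'$ be the sets of indices $i$ for which
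$((i-1)/n,i/n)$ is contained in $S$ or disjoint from $S$, respectively. Only
$O(1)$ indices belong to neither set. We claim that
\begin{equation}\label{psiD}
D\le C\|\psi\|^2+C/n .
\end{equation}
Since $D\le C\|wd\|^2+C/n$, this is clear if $|\bar d|\le C\|\psi\|$. That
inequality holds if $\int\omega\ne1$. For large $n$ it also holds if $\omega$
does not vanish a.e.\ outside $S$, because $\psi=-\bar d\omega$ on $S_n'$. In
the remaining case $\psi=0$ on $S_n'$, so
$D=\la\psi,d\ra\le C\|\psi\|\sqrt D+C/n$, and \eqref{psiD} follows again.

The part of $nQ_j(e)$ that belongs to the pair $\{j,j'\}$ is
$\sum_{t<p}L_tL_t'$, where
\[
L_t=\sum_{i\in I_j}w_i\phi_{j',t}(i)e_i,\qquad
L_t'=\sum_{i\in I_{j'}}\phi_{j',t}(i)e_i .
\]
By \eqref{phi} and Assumption \ref{a:bv}, all these coefficient vectors satisfy
$|c|\le C$ and $|\nabla c|\le Cm^{-1/2}$. By Lemma \ref{l:lin}(iii),(iv), the
eigenvalues of the covariance matrix of $(L'_t)_{t<p}$ eventually exceed
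$\kappa/4$. Conditioning on $(L_t)_{t<p}$ gives, uniformly in $j$,
\[
n^2\ex Q_j(e)^2\ge\frac\kappa4\ex L_0^2
\ge\frac{\kappa^2}{16m}\sum_{i\in I_j}w_i^2-o(1).
\]
As $\|w\|^2\to\int f_\tau^2>0$, the sum in \eqref{vn} is at least $1/(Cnm)$.
With \eqref{psiD} this proves $v_n\ge a_n/C$ for large $n$.
\end{proof}

\begin{lemma}\label{l:clt}
We have $\max_j|T_j|=o_\pr(a_n)$ and $\sum_jT_j^2=v_n^2+o_\pr(a_n^2)$. If
$v_n/a_n\to\varsigma$, then $a_n^{-1}\sum_jT_j\convw N(0,\varsigma^2)$.
\end{lemma}

\begin{proof}
Put $b_j^2=\la\psi,\psi\ra_j/n+n^{-2}$. Then $\sum_jb_j^2\le Ca_n^2$. We first
show that $\max_jb_j=o(a_n)$. In case (a) this is clear, since $\psi$ is
bounded. In case (b), every $i\in S_n$ lies in an integer interval of length $M$
contained in $S_n$, once $n$ is large. Applying \eqref{normeq} to a Taylor
polynomial of $d$ on this interval gives $d_i^2\le C(nD/M+\rho)$. Since
$\psi_i^2\le C(w_id_i^2+D)$, it follows that
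\[
\max_j\la\psi,\psi\ra_j\le C\big(Dm/M+\rho m/n+1/n\big)=o(D+1/m)=o(na_n^2).
\]

Products of independent factors from uniformly integrable families are uniformly
integrable. So Lemma \ref{l:lin}(ii) shows that the family $\{T_j^2/b_j^2\}$ is
uniformly integrable. This yields the Lindeberg condition
\[
a_n^{-2}\sum_j\ex\big[T_j^2\id(|T_j|>\epsilon a_n)\big]\to0\qquad(\epsilon>0),
\]
and hence the claim on the maximum. The $T_j$ are $16$-dependent, so
$\sum_jT_j^2\id(|T_j|\le Kb_j)$ has variance at most $CK^4\sum_jb_j^4=o(a_n^4)$.
The mean of the omitted terms is an arbitrarily small multiple of $a_n^2$ for
large $K$. This proves the second claim.

For $\varsigma=0$ the last claim follows from Chebyshev's inequality. For
$\varsigma>0$ apply the theorem of \citet{Orey} to $T_j/v_n$. It states that the
row sums of a centred array with a fixed range of dependence are asymptotically
standard normal if their variances tend to one, the sums of the individual
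variances are bounded, and the Lindeberg condition holds.
\end{proof}

To finish the proof of the theorem, pass to a subsequence on which
$v_n/a_n\to\varsigma$. By Lemmas \ref{l:approx} and \ref{l:clt},
\[
(\hat D-D)/a_n\convw\varsigma N,\qquad\hat v/a_n\xrightarrow{\pr}\varsigma,
\qquad\max_j|\hat T_j|=o_\pr(a_n),
\]
where $N$ is standard normal. Write
$G_n(\lambda)=\lambda(\hat D-D)+V_n(\lambda)$ with
$V_n(\lambda)=\sum_j(\id(U_j\le\lambda)-\lambda)\hat T_j$. For constants with
$\sum_jc_j^2=1$ and $\max_j|c_j|\to0$, the weighted empirical process
$\sum_jc_j(\id(U_j\le\lambda)-\lambda)$ converges weakly in $\ell^\infty([0,1])$
to a Brownian bridge $\mathbb B$ \citep[Section 3.3]{SW}.

If $\varsigma>0$, apply this conditionally on the data with
$c_j=\hat T_j/\hat v$. The conditional law of $V_n/\hat v$ converges in
probability to that of $\mathbb B$. Hence $G_n/a_n$ converges to
$\varsigma(\lambda N+\mathbb B(\lambda))$ with $N$ and $\mathbb B$ independent,
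and this process has the law of $\varsigma W$. If $\varsigma=0$, note that
$V_n(\lambda)/(1-\lambda)$ is a martingale given the data. Doob's inequality on
$[0,1/2]$ and symmetry give $\sup|V_n|=O_\pr(\hat v)=o_\pr(a_n)$. Both parts of
the theorem now follow from Lemma \ref{l:var}.\qed

\subsection{Proof of the statements in Remark \ref{r:HD}}\label{A3}
(1) HD assume $\eps_i=G(i/n,\mathcal F_i)$, $\mathcal F_i=(\eta_l)_{l\le i}$,
with a filter that is Lipschitz continuous in $L^4$ and has a continuous,
positive long-run variance $\sigma^2(\cdot)$. Geometric decay and bounded eighth
moments give Assumption \ref{a:err}(1),(2). The covariance of $\eps_i$ and
$\eps_{i+h}$ differs from that of $G(i/n,\mathcal F_0)$ and
$G(i/n,\mathcal F_h)$ by at most $C\min(|h|/n,\Gamma(h))$. Hence
$\sigma_i^2-\sigma^2(i/n)$ is bounded and tends to zero as
$\min(i,n-i)\to\infty$. Now \eqref{blockvar} gives Assumption \ref{a:err}(3).
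The step function with values $\psi_i$ is bounded and converges to $d_\omega$ in
$L^2$. So Lemma \ref{l:lin}(iv) gives the limit of $\varsigma_n^2$.

(2) The form of $\delta$ was used only through its summability and the bound
$m^{-1}\sum_{l>m}\delta(l)\le Cm^{-\beta}$, together with the same bound for
$M$. For summable $\delta$ the left-hand side is $o(1/m)=o(n^{-1/2})$. The other
conditions of Assumption \ref{a:seq} hold for the exponent $s\wedge1$.\qed

\subsection{Proof of Corollary \ref{cor}}\label{A4}
By Theorem \ref{main}, $\hat D-D$ and both normalizers are $O_\pr(a_n)$.
Moreover, $a_n\le C(\pi_n+(|D-\Delta^2|/n)^{1/2})$ and $\pi_n\ge1/n$. So
$|D-\Delta^2|/\pi_n\to\infty$ implies $|D-\Delta^2|/a_n\to\infty$, which gives
the limits $0$ and $1$. Along subsequences on which $(D-\Delta^2)/\pi_n$ is
bounded, Lemma \ref{l:var} gives $v_n\asymp a_n$. The ratios of $\hat D-D$ to
the two normalizers then converge to the continuous laws that define
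$q_{1-\alpha}$ and $z_{1-\alpha}$. This proves the remaining claims.\qed

\subsection{Proofs of the results in Section \ref{sec4}}\label{A5}

\begin{proof}[Proof of Theorem \ref{minimax}(a)]
Lemma \ref{l:exp} and $\|\psi\|^2\le CD$ give
\[
\ex|\hat D-D|\le C\big(\sqrt{D/n}+(nm)^{-1/2}+m^{-\beta}+(m/n)^{2s}\big).
\]
For the stated $m$, the last term dominates the two before it and is of order
$r_n(0)$. Now reject if $\hat D>\Delta^2+K_1r_n(\Delta)/2$. By Markov's
inequality the type I error is at most $2C/K_1$. If
$t=D-\Delta^2\ge K_1r_n(\Delta)$, then $t\ge K_1/n$, and the type II error is at
most $2C(r_n(\Delta)+\sqrt{t/n})/t\le2C(K_1^{-1}+K_1^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimax}(b)]
After rescaling the data we may assume $R=2$, so that i.i.d.\ $N(0,1)$ errors
are admissible. It suffices to prove the bound for each of the three terms of
$r_n(\Delta)$. Throughout, $t\in(0,1]$ is a small constant.

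Fix two non-zero smooth functions, bounded by one, with disjoint compact
supports in $(0,1)$. Rescale them to an interval in $S$ of length $m/n$ with
endpoints on the grid. Some linear combination $\chi$ of the two, with a unit
coefficient vector, satisfies $\la\omega,\chi\ra=0$. We have $\sup|\chi|\le1$,
and $\la w,\chi^2\ra\asymp m/n$ for large $m$. Choose an interval in $S$. In its
left half place one such function with $m\asymp n$, and normalize it to a
function $\chi_0$ with $\la w,\chi_0^2\ra=1$. In its right half place
$N\asymp n/m$ such functions $\chi_1,\dots,\chi_N$ on disjoint intervals. For
$h=t(m/n)^s$ and $\theta\in\{-1,1\}^N$ let
\[
\mu^0=c_0+\Delta\chi_0,\qquad\mu^\theta=\mu^0+h\sum_{j=1}^N\theta_j\chi_j .
\]
These functions lie in $\Hc(s,R)$ if $\Delta_0$ and $t$ are small. Moreover,
$D(\mu^0)=\Delta^2$ and $D(\mu^\theta)=\Delta^2+t_n$, where $t_n\asymp h^2$ does
not depend on $\theta$.

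\emph{First term.} With i.i.d.\ $N(0,1)$ errors, the laws for the trends $\mu^0$
and $\mu^0+tn^{-1/2}\chi_0$ are at total variation distance at most $Ct$. The
values of $D$ differ by at least $2t\Delta n^{-1/2}$.

\emph{Second term.} For $s\le1/4$ it is dominated by the third, so let $s>1/4$
and $m=\lfloor n^{(4s-1)/(4s+1)}\rfloor$. We use Ingster's mixture argument with
i.i.d.\ $N(0,1)$ errors. The chi-square divergence of the uniform mixture over
$\theta$ from the law for $\mu^0$ is
\[
\prod_{j=1}^N\cosh\Big(h^2\sum_i\chi_j(i/n)^2\Big)-1
\le e^{nmh^4/2}-1\le e^{t^4/2}-1 .
\]
Here $t_n\asymp t^2n^{-4s/(4s+1)}$.

\emph{Third term.} Let $m=\lfloor n^{2s/(2s+\beta)}\rfloor$, so that
$h^2\le t^2m^{-\beta}$ and $t_n\asymp t^2n^{-2s\beta/(2s+\beta)}$. The same
mixture is \emph{exactly} the law of model \eqref{model} with trend $\mu^0$ and
errors
\[
\eps_i=\zeta_i+h\sum_j\theta_j\chi_j(i/n),
\]
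where the $\zeta_i$ are i.i.d.\ $N(0,1)$ and the $\theta_j$ are independent
random signs. These errors are centred and sub-Gaussian, and their covariance
matrix dominates the identity. It remains to find a representation of their law
that satisfies Assumption \ref{a:err}(1). The error probabilities of every test
then sum to at least one.

We use the conditional quantile construction \citep{Ros}. The errors on
different intervals are independent, and outside the intervals they are i.i.d.
So consider the $j$th interval, number its points $1,\dots,m$, and let
$\alpha_i\in[-h,h]$ be the values of $h\chi_j$ there. Put
$H_i=\sum_{l\le i}\alpha_l\eps_l$. By Bayes' formula, the conditional
distribution function of $\eps_i$ given the past is $F_i(\cdot\,;H_{i-1})$,
where
\[
F_i(x;H)=\vartheta\,\Phi(x-\alpha_i)+(1-\vartheta)\Phi(x+\alpha_i),\qquad
\vartheta=(1+e^{-2H})^{-1}.
\]
We may therefore generate the errors by $\eps_i=F_i^{-1}(\eta_i;H_{i-1})$ with
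i.i.d.\ uniform $\eta_i$. Let $\Lambda$ be the larger of the two values
$\Phi'(x\pm\alpha_i)$. Then
\[
\partial_xF_i\ge\vartheta(1-\vartheta)\Lambda,\qquad
|\partial_HF_i|=2\vartheta(1-\vartheta)|\Phi(x+\alpha_i)-\Phi(x-\alpha_i)|
\le4\vartheta(1-\vartheta)he^{h^2/2}\Lambda .
\]
Hence $F_i^{-1}$ is Lipschitz continuous in $H$ with constant $7h$. Replace
$\eta_l$ by an independent copy and mark the new variables with a star. Then
$\|\eps_l-\eps_l^*\|^2_{2,\Omega}\le2\var\eps_l\le4$ and
$|H_l-H_l^*|\le h|\eps_l-\eps_l^*|$. For $l<i\le m$,
\[
|\eps_i-\eps_i^*|\le7h|H_{i-1}-H_{i-1}^*|,\qquad
|H_i-H_i^*|\le(1+7h^2)|H_{i-1}-H_{i-1}^*| .
\]
Since $mh^2\le1$, we obtain for small $t$
\[
\|\eps_i-\eps_i^*\|_{2,\Omega}\le14e^7h^2\le14e^7t^2m^{-\beta}\le2(1+i-l)^{-\beta}.
\]
Errors outside the interval are unchanged. Thus Assumption \ref{a:err}(1) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimax}(c)]
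By \eqref{disc}, part (a) and $n^{-2(s\wedge1)}\le r_n(0)$, we have
$\ex|\hat D-d_0^2|\le C(r_n(d_0)+d_0n^{-s})$. The test is analysed as in (a),
using $t\ge K_1n^{-2s}$ as well. For the lower bound, repeat the three
constructions with the constraints $\int\omega\chi=0$ and
$\int\chi_0^2\,d\tau=1$. The additional term matters only for $s\le1/2$. In this
case the function
\[
\mu^0(x)+tn^{-s}\chi_0(x)\sin^2(\pi nx)
\]
lies in $\Hc(s,R)$ for small $t$ and coincides with $\mu^0$ on the grid. Here
$\chi_0$ can be chosen independent of $n$. By the Riemann--Lebesgue lemma, the
value of $d_0^2$ is at least $\Delta^2+t\Delta n^{-s}(1+o(1))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
Existence follows from Theorem \ref{main}(a) with exponent $s\wedge1$, Remark
\ref{r:seq}(1) and \eqref{disc}. Suppose that \eqref{sharp} fails and that
$\tilde D$ is $\sqrt n$-normal. In the third construction we then have
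$\liminf\sqrt n\,t_n>0$. Let $E_n=\{\tilde D>\Delta^2+t_n/2\}$. In the model
with trend $\mu^0$ and dependent errors, $\limsup\pr(E_n)<1/2$. In the models
with trends $\mu^\theta$ and independent errors,
$\liminf\min_\theta\pr_\theta(E_n)>1/2$. This is impossible, since $\pr$ is the
average of the $\pr_\theta$. For $d_0^2$ and $s\le1/2$, argue in the same way
with $\Delta=\Delta_0$ and the two trends that coincide on the grid.
\end{proof}

\begin{proof}[Proof of Remark \ref{r:opt}(2)]
Again let $R=2$. The hypothesis implies $s<1/2$ and allows us to take
$m\asymp n^a$ with $2s/(2s+\beta)<a<1/(2\beta)$. Put $b=tm^{-\beta}$ and
$\varphi=1-1/m$. Then $\sqrt n\,b\to\infty$ and $b\log n=o((m/n)^{2s})$. For
i.i.d.\ standard normal $\eta_i$ and small $t$, the ARMA$(1,1)$ process
$\eps_i=\eta_i+b\sum_{l\ge1}\varphi^l\eta_{i-l}$ satisfies Assumption
\ref{a:err}(1). Its autocovariance at lag $l$ is
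\[
(1-b)\id(l=0)+b'\varphi^{|l|},\qquad b'=b+b^2\varphi^2/(1-\varphi^2)\sim b .
\]
So $\eps$ has the law of Gaussian white noise plus an independent Gaussian
AR$(1)$ process $\xi$ with variance $b'$. We have
$\ex(\xi_i-\xi_l)^2\le2b'(|i-l|/m)^{2s}$. By a union bound, the linear
interpolant of $c_0+\xi$ lies in $\Hc(s,R)$ with probability tending to one.
Since $\var\la w,\xi^2\ra=O(b^2m/n)$ and $\ex\la\omega,\xi\ra^2=O(bm/n)$, its
value of $D$ is $b(\tau([0,1])+o_\pr(1))$. The same law of the data thus arises
from the trend $c_0$, for which $D=0$, and from a random admissible trend with
white noise errors, for which $\sqrt n\,D\to\infty$ in probability. No estimator
is $\sqrt n$-consistent in both situations.
\end{proof}

\end{document}
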